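\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Lemma]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bt}{\boldsymbol{t}}

\title[Counting fields generated by points on superelliptic curves]{Counting fields generated by points on superelliptic curves: a short proof}
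\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C/\Q$ be a superelliptic curve $y^m=f(x)$ with $d=\deg f\geq m$. Beneish and Keyes showed that, for large $n$ divisible by $\gcd(m,d)$, the points of $C$ generate $\gg X^{\delta_n}$ fields of degree $n$ and discriminant at most $X$, with an explicit exponent $\delta_n$ tending to $1/m^2$. We give a short proof of their theorem from Hilbert's irreducibility theorem and the definition of the different. The proof removes one of their hypotheses on $n$ and yields an exponent tending to $1/2$ for every $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective geometrically integral curve over $\Q$. If its genus is at least $2$, then by Faltings' theorem \cite{Faltings} each number field accounts for only finitely many of its points. Mazur and Rubin \cite{MR} proposed to study $C$ through the collection of fields $\Q(P)$ with $P\in C(\overline{\Q})$, and one measure of this collection is
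\[N_{n,C}(X)=\#\left\{\Q(P) : P\in C(\overline{\Q}),\ [\Q(P):\Q]=n,\ |\Disc \Q(P)|\leq X\right\}.\]
We count fields up to isomorphism, and write $N_{n,C}(X,S_n)$ for the number of these fields whose Galois closure has group $S_n$.

Lower bounds for $N_{n,C}(X,S_n)$ with exponent tending to $1/4$ as $n\to\infty$ were proved by Lemke Oliver and Thorne \cite{LOT} for elliptic curves and by Keyes \cite{Keyes} for hyperelliptic curves. Beneish and Keyes \cite{BK} carried the method over to superelliptic curves. Related counts have been announced for smooth plane curves \cite{ABLSW} and obtained for hypersurfaces \cite{BG}. In the opposite direction, Khawaja and Siksek \cite{KS} conjecture that in genus at least $2$ these fields have density zero among all fields of degree $n$.

Our subject is the main theorem of \cite{BK}. Fix integers $d\geq m\geq 2$, and let $C$ be the smooth projective curve with affine equation
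\begin{equation}\label{eq:curve}
y^m=f(x)=c_dx^d+\dots+c_0,
\end{equation}
where $f\in\Z[x]$ has degree $d$ and
\begin{equation}\label{eq:notpower}
f \text{ is not an $m'$-th power in $\overline{\Q}[x]$ for any divisor $m'>1$ of $m$.}
\end{equation}
By Kummer theory, \eqref{eq:notpower} says that $y^m-f(x)$ is irreducible over $\overline{\Q}(x)$. We consider the degrees $n$ with
\begin{equation}\label{eq:n}
\gcd(m,d)\mid n \qquad\text{and}\qquad n\geq \max\left(d,\ \lcm(m,d)-m-d+1\right).
\end{equation}

The exponents of \cite{BK} depend on two integers $1\leq r<m$ and $0\leq k<m$. If $m\mid n$, then $r=1$ and $k\equiv n-d\pmod m$. Otherwise $r$ is the least positive solution of $dr\equiv n\pmod m$, and $k\equiv n\pmod m$. Writing $A=m-m^2-dr$ and $B=d^2r^2-mdr+mk-k^2$, the exponents are
\begin{align}
\delta_n&=\frac1{m^2}+\frac{2n^2(A+3)+n(4A+B)+2B}{2m^2n^2(n-1)},\label{eq:delta}\\
\delta_n'&=\frac1{m^2}\left(1+\frac{(2m-2dr+1)n+B}{2n(n-1)}\right).\label{eq:deltaprime}
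\end{align}

\begin{theorem}[Beneish--Keyes {\cite[Theorem 1]{BK}}]\label{thm:BK}
Assume \eqref{eq:notpower} and \eqref{eq:n}. Then, as $X\to\infty$,
\[N_{n,C}(X)\gg X^{\delta_n}.\]
If moreover $n$ is large enough in terms of $m$ and $d$, then $N_{n,C}(X)\gg X^{\delta_n'}$.
\end{theorem}

In \cite{BK} it is also assumed that $f$ is $m$-th power free, and that $n\geq m^2(m-1)/2$ when $1<\gcd(m,n)<m$. We need neither assumption. Both parts of Theorem \ref{thm:BK} will follow from one estimate. Put
\[I=\{(i,j)\in\Z^2 : i\geq0,\ 0\leq j<m,\ mi+dj<n\},\qquad \ell=\#I.\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:notpower} and \eqref{eq:n}. Then for every $\epsilon>0$, as $X\to\infty$,
\[N_{n,C}(X)\gg X^{\max(0,\,\theta_n-\epsilon)},\qquad\text{where}\quad \theta_n=\frac{\ell-m}{2n+md-m-d}.\]
If $n>m$, the same bound holds for $N_{n,C}(X,S_n)$.
\end{theorem}

Here and below, implied constants may depend on $m$, $f$, $n$ and $\epsilon$.

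\begin{remark}
Lemma \ref{lem:compare} relates the two theorems as follows.
\begin{enumerate}[(i)]
\item We have $\theta_n>\delta_n$ whenever $\delta_n>0$.
\item As $n\to\infty$ we have $\theta_n\to1/2$, whereas $\delta_n$ and $\delta_n'$ tend to $1/m^2$.
\item Consequently, for $n>m$ both bounds of Theorem \ref{thm:BK} hold for $N_{n,C}(X,S_n)$. This contains \cite[Theorem 2]{BK}, which treats certain $n$ and $d$ when $m=3$.
\end{enumerate}
\end{remark}

The outline of the proof goes back to Ellenberg and Venkatesh \cite{EV} and is shared with \cite{LOT,Keyes,BK}: write down a family of points, apply Hilbert irreducibility, and divide by the number of times one field can occur. Three choices make it short.

First, we cut out points by a function on $C$ whose coefficients enter linearly. Irreducibility then follows by looking at the constant term of the function. This replaces the Newton polygons and the three-case analysis of \cite[\S\S3--4]{BK}. Linearity also shows that a point determines its function, which replaces an argument with ideals and units in \cite[\S6.2]{BK}. Linear systems are a standard source of algebraic points (see \cite[\S7.1]{BK} and \cite{BCLV}), and for $m=2$ our family is essentially that of \cite{LOT,Keyes}.

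Second, we bound the discriminant of the field by the norm of a Jacobian determinant, which can be far smaller than the discriminant of the defining polynomial. This is a two-variable form of Euler's classical formula for the different. For the general theory see Tate's appendix to \cite{MazurRoberts}, or \cite{SS}.

Third, we let the coefficients range over a cube. A crude bound on multiplicities, uniform in the field, is then enough. The bound is a weak form of one due to Lemke Oliver and Thorne \cite[\S2]{LOTpoly}, and such bounds are used to count fields in \cite[\S5]{AGLLSZ}. As a result, fields of small discriminant need no separate treatment, and we do not need the upper bounds for the number of all degree $n$ fields \cite{Schmidt,LOTupper} on which \cite{BK} relies. We prove the Jacobian bound and the multiplicity bound from scratch.

Section \ref{sec:param} sets up the family and Section \ref{sec:irred} proves that it is irreducible. Section \ref{sec:galois} determines its Galois group and is not needed for Theorem \ref{thm:BK}. In Section \ref{sec:count} we count the fields and prove both theorems.

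\section{The parametrization}\label{sec:param}

We illustrate the construction on the curve used as an example in \cite{BK}.

\begin{Example}\label{ex:first}
On $y^3=x^4+1$, the functions $x$ and $y$ have poles of order $3$ and $4$ at infinity. To find points of degree $14$, we start from $x^2y^2$, which has a pole of order $14$, and add a linear combination of the eleven monomials
\[1,\ x,\ x^2,\ x^3,\ x^4,\quad y,\ xy,\ x^2y,\ x^3y,\quad y^2,\ xy^2,\]
which have poles of smaller order. The result has $14$ zeros, and we will see that for most integral coefficients they form a single Galois orbit.
\end{Example}

In general, we give $x^iy^j$ the \emph{weight} $mi+dj$. The weight of a polynomial is the largest weight of its monomials. Every complex solution $(\alpha,\beta)$ of \eqref{eq:curve} has $|\beta|\ll\max(1,|\alpha|)^{d/m}$, so for fixed $i,j$
\begin{equation}\label{eq:size}
|\alpha^i\beta^j|\ll\max(1,|\alpha|)^{(mi+dj)/m}.
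\end{equation}

There is a monomial $x^ay^s$ of weight $n$ with $s<m$. If $n=d$, we take the monomial $y$. Otherwise let $s\geq0$ be least with $ds\equiv n\pmod m$. Then $ds\leq\lcm(m,d)-d$, so $n-ds>-m$ by \eqref{eq:n}, and the integer $a=(n-ds)/m$ is nonnegative. With $\ell$ indeterminates $\bt=(t_{ij})_{(i,j)\in I}$, we define
\[\varphi=x^ay^s+\sum_{(i,j)\in I}t_{ij}\,x^iy^j.\]
The monomial $y$ always occurs in $\varphi$: it is $x^ay^s$ if $n=d$, and $(0,1)\in I$ if $n>d$.

For $\psi\in\Z[\bt,x,y]$, the product $\prod_{\zeta^m=1}\psi(x,\zeta y)$ lies in $\Z[\bt,x,y^m]$. Replacing $y^m$ by $f(x)$ gives the norm $\Nm\psi\in\Z[\bt,x]$. We set
\[F=\Nm\varphi,\]
and write $\varphi_{\bt}$ and $F_{\bt}$ for the specializations at a point $\bt\in\Z^\ell$.

\begin{Lemma}\label{lem:degree}
If $\psi\in\Z[x,y]$ has weight less than $n$, then $\deg\Nm\psi<n$. The polynomial $F$ has degree $n$ in $x$, with leading coefficient $\pm c_d^s$, and total degree at most $m$ in $\bt$.
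\end{Lemma}

\begin{proof}
Let $\alpha\to\infty$, with $\beta^m=f(\alpha)$. By \eqref{eq:size}, each of the $m$ factors $\psi(\alpha,\zeta\beta)$ of $(\Nm\psi)(\alpha)$ is $o(|\alpha|^{n/m})$, which gives the first claim. In the same way, for every fixed $\bt$,
\[F_{\bt}(\alpha)=\prod_{\zeta^m=1}\left(\alpha^a(\zeta\beta)^s+o(|\alpha|^{n/m})\right)=\pm\alpha^{ma}f(\alpha)^s+o(|\alpha|^n)=\pm c_d^s\alpha^n+o(|\alpha|^n).\]
Finally, each of the $m$ factors defining $F$ has degree one in $\bt$.
\end{proof}

\section{Irreducibility of $F$}\label{sec:irred}

We use Hilbert's theorem in its usual quantitative form. Write $\mathcal B(H)=\Z^\ell\cap[-H,H]^\ell$.

\begin{Lemma}[Hilbert irreducibility, {\cite[Theorem 2.1]{Cohen}}]\label{lem:HIT}
Suppose that a polynomial in $\Z[\bt,x]$ is irreducible in $\Q(\bt)[x]$, with Galois group $G$. Then for all but $o(H^\ell)$ of the points of $\mathcal B(H)$, its specialization is irreducible over $\Q$ with Galois group $G$.
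\end{Lemma}

\begin{Proposition}\label{prop:irred}
The polynomial $F$ is irreducible in $\Q(\bt)[x]$.
\end{Proposition}

\begin{proof}
Write $\varphi=t_{00}+\psi$, and let $L$ be the field generated over $\overline{\Q}(x)$ by the $t_{ij}$ other than $t_{00}$. This extension is purely transcendental, so $y^m-f(x)$ remains irreducible over $L$. Adjoining a root $y$, we obtain a Galois extension with basis $1,y,\dots,y^{m-1}$ and automorphisms $y\mapsto\zeta y$. The coefficient of $y$ in $\psi$ is nonzero, so the $m$ conjugates $\psi(x,\zeta y)$ are distinct. Hence
\[F=\prod_{\zeta^m=1}\left(t_{00}+\psi(x,\zeta y)\right),\]
viewed as a polynomial in $t_{00}$, is the minimal polynomial of $-\psi$ over $L$. Being monic in $t_{00}$, it is irreducible in $\Q[\bt,x]$. By Gauss's lemma it is irreducible in $\Q(\bt)[x]$.
\end{proof}

Call $\bt\in\Z^\ell$ \emph{good} if $F_{\bt}$ is irreducible over $\Q$ and has no root in common with $f$. A common root $\alpha$ satisfies $\varphi_{\bt}(\alpha,0)=0$, and for each root $\alpha$ of $f$ this equation determines $t_{00}$ from the other coordinates. So Lemma \ref{lem:HIT} and Proposition \ref{prop:irred} show that
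\begin{equation}\label{eq:good}
\text{all but $o(H^\ell)$ points of $\mathcal B(H)$ are good.}
\end{equation}

To describe the resulting points of $C$, we introduce the Jacobian determinant of the pair $(\varphi_{\bt},\,y^m-f)$, namely
\[J_{\bt}=my^{m-1}\frac{\partial\varphi_{\bt}}{\partial x}+f'(x)\frac{\partial\varphi_{\bt}}{\partial y}.\]

\begin{Proposition}\label{prop:points}
Let $\bt$ be good and let $\alpha\in\C$ be a root of $F_{\bt}$. Then $\varphi_{\bt}$ vanishes at a unique point $P=(\alpha,\beta)$ of $C$ above $\alpha$, and
\begin{enumerate}[(i)]
\item $\Q(P)=\Q(\alpha)$, a field of degree $n$;
\item $J_{\bt}(P)\neq0$;
\item $\varphi_{\bt'}(P)\neq0$ for every $\bt'\in\Z^\ell$ other than $\bt$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $f(\alpha)\neq0$, near $\alpha$ the curve \eqref{eq:curve} is smooth and consists of $m$ disjoint holomorphic branches $y=y_\nu(x)$, and $F_{\bt}(x)=\prod_\nu\varphi_{\bt}(x,y_\nu(x))$. The root $\alpha$ of $F_{\bt}$ is simple. So exactly one factor vanishes at $\alpha$, and it vanishes to first order. Thus $\beta$ exists and is unique. By uniqueness it is fixed by $\Gal(\overline{\Q}/\Q(\alpha))$, which gives (i). The derivative of the vanishing factor at $\alpha$ is $J_{\bt}(P)/(m\beta^{m-1})$, which gives (ii).

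For (iii), the difference $\psi=\varphi_{\bt'}-\varphi_{\bt}$ is nonzero and has degree less than $m$ in $y$, so it is a nonzero element of the function field of $C$. Its norm is therefore a nonzero element of $\Z[x]$, of degree less than $n$ by Lemma \ref{lem:degree}. Such a polynomial cannot vanish at $\alpha$, so $\psi(P)\neq0$.
\end{proof}

\section{The Galois group}\label{sec:galois}

This section is used only for the last sentence of Theorem \ref{thm:main}. We appeal to the uniform position theorem \cite[Chapter III, \S1]{ACGH}: if $\Gamma\subset\PP^\ell_\C$, with $\ell\geq2$, is a reduced irreducible curve, possibly singular, that lies in no hyperplane, then the monodromy group of its general hyperplane section is the full symmetric group.

\begin{Proposition}\label{prop:Sn}
If $n>m$, then $F$ has Galois group $S_n$ over $\Q(\bt)$.
\end{Proposition}

\begin{proof}
The $\ell+1$ monomials of $\varphi$ are linearly independent on $C$ and include $1$, $x$ and $y$. They therefore embed the affine curve \eqref{eq:curve} in $\PP^\ell$, with closure $\Gamma$ lying in no hyperplane. A general hyperplane misses the finitely many points added in the closure. It thus meets $\Gamma$ in the zeros of $\varphi_{\bt}$ for a general $\bt\in\C^\ell$. As in the proof of Proposition \ref{prop:points}, the coordinate $x$ maps these zeros bijectively to the $n$ roots of $F_{\bt}$. So monodromy induces every permutation of the roots, and $F$ has Galois group $S_n$ even over $\C(\bt)$.
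\end{proof}

\section{Lower bounds for $N_{n,C}(X)$}\label{sec:count}

For an element $z$ of a number field $K$, put
\[M(z)=\prod_{\sigma\colon K\to\C}\max(1,|\sigma z|).\]
Let $\bt\in\mathcal B(H)$ be good, let $P=(\alpha,\beta)$ be as in Proposition \ref{prop:points}, and let $K=\Q(P)$. By Lemma \ref{lem:degree}, $F_{\bt}$ has integer coefficients of size $O(H^m)$. Landau's inequality \cite[\S1.6]{BombieriGubler} bounds $M(\alpha)$ by the Euclidean norm of the vector of these coefficients, so
\begin{equation}\label{eq:mahler}
M(\alpha)\ll H^m.
\end{equation}
Lemma \ref{lem:degree} also shows that $c_d^s\alpha$ is an algebraic integer. Fix $c=c_d^{sd}$. Then $c\alpha$ and $cf(\alpha)$ are integral, and since $(c\beta)^m=c^mf(\alpha)$ we get
\begin{equation}\label{eq:integral}
c\alpha,\ c\beta\in\OO_K.
\end{equation}

\subsection{Discriminant bounds}

Recall that the different $\mathfrak d$ of a number field $K$ is the ideal of $\OO_K$ with $\mathfrak d^{-1}=\{z\in K:\Tr(z\OO_K)\subseteq\Z\}$, and that its norm is $|\Disc K|$.

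\begin{Lemma}\label{lem:different}
Let $Q=(u,v)\in\C^2$ be a common zero of $G_1,G_2\in\Z[x,y]$ whose coordinates are algebraic integers, and let $K=\Q(u,v)$. Then the value $J$ at $Q$ of the Jacobian determinant of $(G_1,G_2)$ lies in the different of $K$. In particular, if $J\neq0$ then $|\Disc K|\leq|N_{K/\Q}(J)|$.
\end{Lemma}

\begin{proof}
Expanding about $Q$, write $G_i=(x-u)U_i+(y-v)V_i$ with $U_i,V_i\in\OO_K[x,y]$, and put
\[\Delta=U_1V_2-U_2V_1=\sum_{i,j}b_{ij}x^iy^j\in\OO_K[x,y].\]
Then $\Delta(Q)=J$. If $\sigma\colon K\to\C$ is an embedding other than the inclusion, then $\sigma Q$ is a common zero of $G_1,G_2$ different from $Q$. The nonzero vector $\sigma Q-Q$ is then in the kernel of the matrix with rows $(U_i(\sigma Q),V_i(\sigma Q))$, so $\Delta(\sigma Q)=0$. Hence for every $z\in\mathfrak d^{-1}$,
\[zJ=\sum_\sigma\sigma(z)\,\Delta(\sigma Q)=\sum_{i,j}b_{ij}\Tr(zu^iv^j)\in\OO_K.\qedhere\]
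\end{proof}

\begin{Proposition}\label{prop:disc}
If $\bt\in\mathcal B(H)$ is good and $K=\Q(P)$ is as above, then $|\Disc K|\ll H^{2n+md-m-d}$.
\end{Proposition}

\begin{proof}
The polynomials $c^n\varphi_{\bt}(x/c,y/c)$ and $c^n\left((y/c)^m-f(x/c)\right)$ have integer coefficients and vanish at $(c\alpha,c\beta)$. Their Jacobian determinant there is $c^{2n-2}J_{\bt}(P)$, which is nonzero by Proposition \ref{prop:points}(ii). So \eqref{eq:integral} and Lemma \ref{lem:different} give $|\Disc K|\ll\prod_\sigma|J_{\bt}(\sigma P)|$.

The polynomial $J_{\bt}$ has coefficients $O(H)$ and weight at most $w=n+md-m-d$. By \eqref{eq:size} and \eqref{eq:mahler},
\[\prod_\sigma|J_{\bt}(\sigma P)|\ll H^nM(\alpha)^{w/m}\ll H^{n+w}.\qedhere\]
\end{proof}

\subsection{Multiplicity bounds}

\begin{Lemma}\label{lem:packing}
Let $K$ be a number field of degree $n$ and let $Y\geq1$. The number of $z\in\OO_K$ with $M(z)\leq Y$ is $O(Y^{1+\epsilon})$, with a constant depending only on $n$ and $\epsilon$.
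\end{Lemma}

\begin{proof}
Let $\xi_1(z),\dots,\xi_n(z)$ be the images of $z$ under the real embeddings, together with the real and imaginary parts of its image under one embedding from each complex pair. Put $e_i=\lfloor2\xi_i(z)\rfloor$. If $z,z'\in\OO_K$ give the same vector $(e_i)\in\Z^n$, then all conjugates of $z-z'$ have absolute value less than $1$. The norm of $z-z'$ is an integer, so $z=z'$.

If $\xi_i$ comes from the embedding $\sigma$, then $1+|e_i|\leq4\max(1,|\sigma z|)$. Thus $M(z)\leq Y$ implies $\prod_i(1+|e_i|)\leq4^nY$, and the number of such vectors is at most
\[(4^nY)^{1+\epsilon}\Big(\sum_{e\in\Z}(1+|e|)^{-1-\epsilon}\Big)^n\ll Y^{1+\epsilon}.\qedhere\]
\end{proof}

\begin{Proposition}\label{prop:mult}
For any number field $K$ of degree $n$, the number of good $\bt\in\mathcal B(H)$ with $\Q[x]/(F_{\bt})\simeq K$ is $O(H^{m+\epsilon})$, uniformly in $K$.
\end{Proposition}

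\begin{proof}
Regard $K$ as a subfield of $\C$. For each such $\bt$, choose a root $\alpha\in K$ of $F_{\bt}$ and let $P=(\alpha,\beta)$ be the point of Proposition \ref{prop:points}. By \eqref{eq:mahler} and \eqref{eq:integral}, we have $c\alpha\in\OO_K$ and $M(c\alpha)\ll H^m$. Lemma \ref{lem:packing} leaves $O(H^{m+\epsilon})$ possibilities for $\alpha$, and for each there are at most $m$ possibilities for $\beta$. Finally, $P$ determines $\bt$ by Proposition \ref{prop:points}(iii).
\end{proof}

\subsection{Counting the fields}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $H$, there are $\gg H^\ell$ good points in $\mathcal B(H)$ by \eqref{eq:good}. By Propositions \ref{prop:points} and \ref{prop:disc}, each gives a field $\Q(P)$ of degree $n$ and discriminant $O(H^{2n+md-m-d})$. There is at least one such field, and by Proposition \ref{prop:mult} there are $\gg H^{\ell-m-\epsilon}$ up to isomorphism. Taking $H$ to be a small constant multiple of $X^{1/(2n+md-m-d)}$ gives the bound for $N_{n,C}(X)$.

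If $n>m$, then by Proposition \ref{prop:Sn} and Lemma \ref{lem:HIT} only $o(H^\ell)$ of the $F_{\bt}$ fail to have Galois group $S_n$. Discarding them first gives the bound for $N_{n,C}(X,S_n)$.
\end{proof}

\subsection{Comparing the exponents}

\begin{Lemma}\label{lem:compare}
Assume \eqref{eq:n}.
\begin{enumerate}[(i)]
\item We have $n-d(m-1)/2\leq\ell\leq n$. In particular, $\theta_n\to1/2$ as $n\to\infty$.
\item If $\delta_n>0$, then $\delta_n<\theta_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For each $0\leq j<m$, the set $I$ contains at least $\lceil(n-dj)/m\rceil$ pairs $(i,j)$. Summing over $j$ gives the lower bound in (i). The upper bound holds because $(i,j)\mapsto mi+j$ maps $I$ injectively into $\{0,\dots,n-1\}$.

For (ii), put $n'=n-dr$. Then $0\leq n'\leq n-m$, because $n\geq d\geq m$ and either $r=1$ or $r=s\geq1$. Formula \eqref{eq:delta} factors as
\[\delta_n=\frac{(n+2)(2n^2+2An+B)}{2m^2n^2(n-1)}=\frac{(n+2)(S-2m^2n)}{2m^2n^2(n-1)},\]
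where $S=n(n+m)+n'(n'+m)+k(m-k)$. Let $k'$ be the least nonnegative residue of $-k$ modulo $m$, so that $k(m-k)=kk'\leq nk'$. One of $n,n'$ is divisible by $m$ and the other is congruent to $k$. Counting the pairs in $I$ with $j\leq1$ therefore gives
\[m\ell\geq m\lceil n/m\rceil+m\lceil n'/m\rceil=n+n'+k'.\]
Hence $S\leq n(n+m+n'+k')\leq mn(\ell+1)$, and so
\[\delta_n\leq\frac{(n+2)(\ell+1-2m)}{2mn(n-1)}.\]

Now suppose that $\delta_n>0$. Then $n\geq\ell\geq2m\geq4$, and $\theta_n>0$. From $m\geq2$, $\ell\leq n$ and $d\leq n$ we obtain
\[\frac{\ell+1-2m}{\ell-m}\leq1-\frac1{\ell-m}\leq\frac{n-3}{n-2},\qquad 2n+md-m-d\leq(m+1)n-m\leq\frac m2(3n-2).\]
Therefore
\[\frac{\delta_n}{\theta_n}\leq\frac{(n+2)(n-3)(3n-2)}{4n(n-1)(n-2)}<1,\]
since the denominator exceeds the numerator by $n(n-3)(n-4)+12(n-1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BK}]
By Lemma \ref{lem:compare}(ii), we have $\delta_n\leq\max(0,\theta_n-\epsilon)$ for some $\epsilon>0$, so Theorem \ref{thm:main} gives the first bound. Since $r,k<m$, formula \eqref{eq:deltaprime} shows that $\delta_n'\to1/m^2\leq1/4$, while $\theta_n\to1/2$ by Lemma \ref{lem:compare}(i). Both sequences depend only on $m$ and $d$. So $\delta_n'<\theta_n$ once $n$ is large in terms of $m$ and $d$, and Theorem \ref{thm:main} gives the second bound.
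\end{proof}

\begin{Example}
For the curve $y^3=x^4+1$ of Example \ref{ex:first} and $n\geq6$, we have $\ell=n-3$ and $\theta_n=(n-6)/(2n+5)$. When $n=14$, the proof produces $\gg H^{11}$ points whose fields have discriminant $O(H^{33})$, and each field occurs $O(H^{3+\epsilon})$ times. This gives $\theta_{14}=8/33$, compared with $\delta_{14}=4/273$.
\end{Example}

\end{document}
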